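\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\db}{\bar\partial}
\newcommand{\m}{\mathfrak m}
\newcommand{\SLE}{\mathrm{SLE}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\area}{area}

\title{On chordal SLE in domains of arbitrary connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We establish the chordal Komatu-Loewner equation in slit domains of arbitrary, possibly uncountable, connectivity. We show that every continuous motion on the boundary generates a unique family of growing hulls, and we control its lifetime by an estimate whose constant does not depend on the domain. If the slits form a bounded set, the lifetime is finite only when the hulls touch or swallow a slit. We then determine the random evolutions with the locality property, without an ansatz for the driving process. We show that $\SLE_6$, run until it meets a slit, is the only local evolution with the Markovian-type property, no regularity being assumed. It is also the only local evolution driven by an It\^o process, no Markov property being assumed.
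\end{abstract}

\maketitle

\section{Introduction}

This paper concerns hulls which grow from the boundary of a planar domain with any number of holes. We ask whether the growth is still described by one continuous real function, and which random growths are insensitive to the shape of the domain.

For finitely many holes the subject goes back to Komatu \cite{Ko}. Bauer and Friedrich \cite{BF} derived the chordal equation in a half-plane with finitely many horizontal slits, and recovered the slits and the hulls from the driving function. They also considered the ansatz
\begin{equation}\label{E:ansatz}
 d\xi(t)=-k_t(\xi(t))\,dt+\sqrt\kappa\,dB_t,
\end{equation}
where $k_t$ is a certain functional of the domain, and found that it has the locality property exactly when $\kappa=6$. These are Theorems 3.1, 4.1 and 5.1 of \cite{BF}.

Chen, Fukushima and Rohde \cite{CFR} completed the derivation of the equation. Chen and Fukushima \cite{CF} showed, under regularity assumptions, that the conformally invariant Markovian evolutions are diffusions described by two homogeneous functions of the slits, and they proved the locality criterion for \eqref{E:ansatz}. Chen, Fukushima and Suzuki \cite{CFS} identified the case $\kappa=6$ with a time change of $\SLE_6$. Murayama extended the equation to continuously growing hulls and proved locality in a general form \cite{M1}. In \cite{M2} he showed that the driving function approaches the slits when the lifetime is finite, and he left as a guess that the hulls then touch or swallow a slit rather than run off to infinity. See \cite{CFM} for an account of this theory. All of it concerns finitely many slits, and the evolution is obtained from a differential equation for their endpoints.

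We first remove the restriction on the connectivity. The slits may be uncountable in number, may reduce to points, and may accumulate at each other, at the real axis and at infinity. We require only that the starting point is not in their closure. Theorem \ref{T:CL} gives the equation in this setting. Theorem \ref{T:exist} shows that every continuous driving function generates exactly one evolution, and bounds the distance to the slits near the end of the lifetime with an absolute constant. Theorem \ref{T:bounded} confirms the guess of \cite{M2} just mentioned and gives the best possible lower bound for the lifetime. These statements on the lifetime go beyond \cite{M2} already for finitely many slits.

We then remove the ansatz. Theorem \ref{T:SLE6} says that a local family of random evolutions is $\SLE_6$ as soon as it is Markovian, or as soon as it is driven by an It\^o process. In the first case nothing is assumed about the dependence on the domain. In the second the coefficients may be arbitrary functionals of the past, and to our knowledge the result is new even in the half-plane. The theorem applies separately to each fixed number of slits.

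Several of our tools are classical. The construction of slit mappings by orthogonal projection is due to Hilbert, Koebe and Courant, see \cite{Co} and \cite{AS}. The comparison of the evolution with an ordinary Loewner chain is taken from \cite{CFS}, \cite{M1} and \cite{Zh}. Lemma \ref{L:var} is a version of the interior variation used in \cite{BF} and \cite{CFR}; what matters here is that its constant is absolute. The passage from independent increments to Brownian motion is Schramm's \cite{Sc}. The locality of $\SLE_6$, and the observation that it allows one to define $\SLE_6$ in domains with holes, are due to Lawler, Schramm and Werner \cite{LSW}.

We do not treat the bilateral case. We also do not decide whether locality characterizes $\SLE_6$ with no further assumption at all, although we reduce that question to the half-plane, see Remark \ref{R:open}.

\section{Chordal standard domains}\label{S:standard}

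\subsection{Flat functions}
We double everything across the real axis. Thus domains, hulls and cutoff functions are invariant under conjugation, mappings satisfy $f(\bar z)=\overline{f(z)}$, and homeomorphisms preserve the upper half-plane. Test functions need not be symmetric. We write $z=x+iy$ and $\Delta_r=\{|z|<r\}$. The letter $C$ stands for absolute constants.

For a domain $\Omega$ denote $\cD(\Omega)$ the space of real $u\in W^{1,2}_{\rm loc}(\Omega)$ with finite Dirichlet integral, and set $(u,v)=\int_\Omega\nabla u\cdot\nabla v$. Denote $\cD_0(\Omega)$ the subspace of bounded functions which vanish outside a bounded set. No condition is imposed at $\partial\Omega$. Truncation and a logarithmic cutoff at infinity show that $\cD_0$ is dense in $\cD$ for the Dirichlet seminorm. This approximation preserves vanishing on a given set.

Let $H$ be analytic on $\Omega$ outside a compact set $\Sigma\subset\Omega$, with finite Dirichlet integral on bounded sets away from $\Sigma$. We call $H$ {\em flat} if
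\begin{equation}\label{E:flat}
 (\Re H,u)=0\quad\text{for all $u\in\cD_0(\Omega)$ which vanish near $\Sigma$.}
\end{equation}
This does not depend on the choice of $\Sigma$, because \eqref{E:flat} holds automatically when $u$ has compact support in $\Omega\setminus\Sigma$. In particular, if $H$ is flat and analytic throughout $\Omega$, then \eqref{E:flat} holds for all $u\in\cD_0(\Omega)$. By density we obtain the following uniqueness principle.

\smallskip
\noindent(U) {\em A flat function which is analytic throughout $\Omega$ and has finite Dirichlet integral is constant.}
\smallskip

If the boundary is piecewise smooth, flatness says that $\Im H$ is constant on each boundary component.

We call $D=\C\setminus E$ a {\em standard domain} if $E$ has area zero and the function $z$ is flat in $D$. Integration along horizontal lines shows that $D$ is standard whenever the projection of $E$ on the imaginary axis is a null set. This covers the doubles of the domains in \cite{BF}, and also countable families of slits and products of an interval with a null Cantor set. For bounded $E$ the standard domains are Koebe's minimal slit domains, so every domain containing a neighborhood of infinity is conformally equivalent to one of them \cite{Co}.

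A homeomorphism $f$ between domains is {\em tame} if $f(z)-z$ is bounded and has finite Dirichlet integral. Tame conformal maps preserve $\cD_0$ and flatness, and their inverses and compositions are tame.

To fix additive constants we equip each domain with a sequence $z_n\to\infty$, and write $\ell(f)$ for a fixed Banach limit of $f(z_n)$. Image domains carry the image sequence. If $E$ is bounded, then $\ell(f)=f(\infty)$ for all functions to which we apply $\ell$.

\subsection{The kernel}

\begin{lemma}\label{L:dbar}
Let $\Omega$ be an unbounded domain and let $\sigma\in C_c^\infty(\Omega)$ be symmetric. There is exactly one smooth, symmetric, bounded, flat function $T=T_\Omega\sigma$ with finite Dirichlet integral such that $\db T=\sigma$ and $\ell(\Re T)=0$. It satisfies $\|\nabla T\|_2\le C\|\sigma\|_2$. If $\Delta_4\subset\Omega$ and $\supp\sigma\subset\Delta_3$, then
\begin{equation}\label{E:sup}
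 \sup_\Omega|T_\Omega\sigma|\le C\sup|\sigma|.
\end{equation}
\end{lemma}

\begin{proof}
Uniqueness follows from (U). Regard $2\sigma$ as a vector field and let $\nabla a$ be its orthogonal projection in $L^2(\Omega)$ onto the closed subspace $\{\nabla u:u\in\cD(\Omega)\}$. The field $X=\nabla a-2\sigma$ is orthogonal to all gradients, so its extension by zero is divergence free in $\C$. Hence $(-X_2,X_1)=\nabla b$ for some $b\in W^{1,2}_{\rm loc}(\C)$. Then $T=a+ib$ solves $\db T=\sigma$ in $\Omega$. It is smooth and flat, and $\|\nabla T\|_2\le C\|\sigma\|_2$. Averaging with $\overline{T(\bar z)}$ makes it symmetric.

Let $M>\max_{\supp\sigma}|T|$. Using $u=(\pm a-M)_+$ in \eqref{E:flat} gives $\nabla u=0$, so $|a|\le M$. Next use $u=a\psi(b)$, where $\psi(v)=\min\{1,(|v|-M)_+\}$. Off $\supp\sigma$ we have $\nabla a\cdot\nabla b=0$ and $|\nabla a|=|\nabla b|$. We get $\int\psi(b)|\nabla b|^2=0$, so $|b|\le M$. Thus $T$ is bounded and we may normalize it.

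The same argument applies to $T-T(0)$ when $\Delta_4\subset\Omega$. The difference between $T$ and the Cauchy transform of $\sigma$ is analytic in $\Delta_4$, with Dirichlet integral at most $C\sup|\sigma|^2$. Hence $|T-T(0)|\le C\sup|\sigma|$ on $\Delta_3$, and therefore on $\Omega$. Since $T(0)$ is real and $\ell(\Re T)=0$, this gives \eqref{E:sup}.
\end{proof}

Let $D$ be standard, let $\xi\in D\cap\R$, and let $\chi\in C^\infty_c(D)$ equal one near $\xi$. We define
\[
 \Psi_D(z,\xi)=-\frac{2\chi(z)}{z-\xi}+T_D\Big(\frac{2\db\chi}{\,\cdot-\xi\,}\Big)(z),
 \qquad k_D(\xi)=\lim_{z\to\xi}\Big(\Psi_D(z,\xi)+\frac2{z-\xi}\Big).
\]
By (U), $\Psi_D$ is the only symmetric flat function on $D$ which has $-2/(z-\xi)$ as its only singularity, is bounded with finite Dirichlet integral away from $\xi$, and satisfies $\ell(\Re\Psi_D)=0$. For finitely many slits, $\Psi_D$ and $k_D$ are therefore the functions $\Psi$ and $k$ of \cite{BF}.

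If $E$ is bounded, then
\begin{equation}\label{E:infty}
 \Psi_D(z,\xi)=-2/z+O(z^{-2}),\qquad z\to\infty.
\end{equation}
Indeed, put $\psi=\Re\Psi_D$ and $v=x-\xi$. Let $\theta$ be a function of $|z-\xi|$ which vanishes near $\xi$ and near $\infty$ and equals one near $E$. Subtracting the identities $(\psi,\theta v)=0$ and $(v,\theta\psi)=0$ gives $\int(v\nabla\psi-\psi\nabla v)\cdot\nabla\theta=0$. This says that the Laurent series of $\Psi_D$ near $\xi$ and near $\infty$ have the same coefficient of $(z-\xi)^{-1}$.

\subsection{Canonical maps}

\begin{lemma}\label{L:canon}
Let $\C\setminus E$ be standard. Let $G(z)=z+O(1/z)$ be univalent in a neighborhood of $E\cup\{\infty\}$, and suppose that $\Omega=\C\setminus G(E)$ is connected. Then there is a tame conformal map $\Phi$ from $\Omega$ onto a standard domain. It is unique up to a real constant, which we fix by $\ell(\Re(\Phi-z))=0$.
\end{lemma}

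\begin{proof}
Any such map is flat, so uniqueness follows from (U). Let $P=G^{-1}$, and let $\eta$ be a cutoff function which equals one near $G(E)\cup\{\infty\}$ and is supported where $P$ is defined. By conformal invariance $\eta P$ is flat in $\Omega$. Hence
\begin{equation}\label{E:Phi}
 \Phi=\eta P-T_\Omega(P\db\eta)
\end{equation}
is flat and analytic, and $F=\Phi-z$ is bounded with finite Dirichlet integral. Write $\Phi=p+iq$. Denote $N(w)$ the number of preimages of $w$, a locally integrable function. We show that $N=1$ almost everywhere. Since $\Phi$ is open, it is then injective, and its image is standard.

For $v\in C_c^\infty(\C)$ we have $0=(p,v\circ\Phi)=\int v_xN$. Thus $N$ is almost everywhere a function $N(y)$ of the imaginary part. The image of $\Phi$ is open and connected and reaches arbitrarily far up and down, so $N\ge1$ almost everywhere.

As in Lemma \ref{L:dbar}, $q$ extends to a function in $W^{1,2}_{\rm loc}(\C)$. Let $\psi\ge0$ be in $C_c^\infty(\R)$. Let $\alpha(x)$ equal one on $[-L,L]$, vanish off $[-L-1,L+1]$, and be linear in between. Use $u=\alpha\psi(q)\Re F$ in \eqref{E:flat}. Since $\nabla p\cdot\nabla q=0$ and $\nabla p\cdot\nabla\Re F=|\Phi'|^2-q_y$, we find
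\[
 \int\alpha\psi(q)|\Phi'|^2=\int\alpha\psi(q)q_y-\int\alpha'\psi(q)p_x\Re F .
\]
The last integral extends over a set of bounded area, and $p_x-1\in L^2$, so it stays bounded as $L\to\infty$. Integration along vertical lines bounds the first integral on the right by $(2L+2)\int\psi$. The left side is at least $2(L-\sup|F|)\int\psi N\,dy$. Letting $L\to\infty$ gives $N\le1$ almost everywhere.
\end{proof}

By a {\em hull} we mean the closure of the union of a bounded half-plane hull and its mirror image. Denote $G_K(z)=z+O(1/z)$ the usual mapping-out function of a hull $K$, extended by reflection to $\C\setminus K$. Let $K$ be contained in the standard domain $D=\C\setminus E$. By Janiszewski's theorem $D\setminus K$ is connected, and so is $\Omega_K=\C\setminus G_K(E)$. Lemma \ref{L:canon} provides a map $\Phi_K$ from $\Omega_K$ onto a standard domain $D_K$. We call
\[
 g_K=\Phi_K\circ G_K
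\]
the {\em canonical map} of $K$. It takes the upper half of $D\setminus K$ onto the upper half of $D_K$. For bounded $E$ it has the hydrodynamic normalization. An even function in $\cD_0(D\setminus K)$ corresponds under $g_K$ to an element of $\cD_0(D_K)$, so
\begin{equation}\label{E:even}
 (\Re g_K,u)=0\quad\text{for all $u\in\cD_0(D\setminus K)$ with $u(\bar z)=u(z)$.}
\end{equation}

Suppose that $f:D\to D'$ is tame and conformal outside the hull $K$, and that $f(K)$ is a hull. Then $G_{f(K)}\circ f\circ G_K^{-1}$ extends by reflection to a tame conformal map from $\Omega_K$ onto the corresponding domain for $D'$ and $f(K)$. By uniqueness,
\begin{equation}\label{E:compose}
 g_{f(K)}\circ f=g_K+c,\qquad D'_{f(K)}=D_K+c,
\end{equation}
for some real $c$. The same holds if $D$ is replaced by a domain $\Omega$ as in Lemma \ref{L:canon}.

\section{Evolution of the canonical maps}

\subsection{Chains}
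A {\em chain} is the family of hulls $K_s$, $0\le s<s_*$, generated by the ordinary Loewner equation
\[
 \partial_sG_s(z)=\frac2{G_s(z)-U_s},\qquad G_0(z)=z,
\]
with continuous $U$. It is a chain {\em in $\Omega$} if $U_0\in\Omega$ and all $K_s$ lie in $\Omega$. Jordan arcs from the real axis, in the capacity parametrization, are examples. We use the following facts from \cite[Chapter 4]{La}.

\smallskip
\noindent(L1) The hulls are connected and right-continuous in $s$, and
\[
 K_s\subset\{\min_{[0,s]}U\le x\le\max_{[0,s]}U,\ |y|\le2\sqrt s\}.
\]
If $z$ enters the hull at time $s>0$, then $G_r(z)-U_r\to0$ as $r\nearrow s$. The maps $G_{s+r}\circ G_s^{-1}$ belong to the chain driven by $U_{s+\cdot}$.

\smallskip
\noindent(L2) If $\varphi$ is conformal near the hulls, then $\varphi(K_s)$ is a reparametrized chain. With $h_s=G_{\varphi(K_s)}\circ\varphi\circ G_s^{-1}$, it has driving function $h_s(U_s)$ and time $\int h_s'(U_s)^2ds$. Moreover $(\partial_sh_s)(U_s)=-3h_s''(U_s)$.

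\subsection{Variation of the hull}
Fix a cutoff function $\chi$ which equals one on $\Delta_2$ and is supported in $\Delta_3$. After a real translation and a dilation, the next lemma applies to any disc centered on the real axis.

\begin{lemma}\label{L:var}
There is an absolute $\varepsilon_0>0$ with the following property. Let $K_1,K_2$ be hulls, possibly empty, in a standard domain, with associated $G_j,\Omega_j,\Phi_j$. Suppose that $\Delta_4\subset\Omega_1\cap\Omega_2$ and that $\omega=G_2\circ G_1^{-1}$ continues univalently to $\{|w|>1\}$, with $\varepsilon=\sup_{|w|>1}|\omega(w)-w|\le\varepsilon_0$. Then, in $\Omega_1$,
\begin{equation}\label{E:var}
 \chi\Phi_2+(1-\chi)\,\Phi_2\circ\omega-\Phi_1=T_{\Omega_1}\big((\Phi_2-\Phi_2\circ\omega)\db\chi\big),
\end{equation}
and
\begin{equation}\label{E:lip}
 \sup_{\Delta_2}|\Phi_2-\Phi_1|\le C\varepsilon\,\Phi_1'(0).
\end{equation}
\end{lemma}

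\begin{proof}
The left side of \eqref{E:var} is smooth, symmetric, bounded and flat, and has finite Dirichlet integral. It has the stated $\db$-derivative. Outside $\Delta_3$ it equals $(g_{K_2}-g_{K_1})\circ G_1^{-1}$, so it is normalized. Thus \eqref{E:var} follows from Lemma \ref{L:dbar}.

By Koebe's distortion theorem, $|\Phi_2'|\le C\Phi_2'(0)$ on $\Delta_{7/2}$. Hence \eqref{E:sup} gives $|\Phi_2-\Phi_1|\le C\varepsilon\Phi_2'(0)$ on $\Delta_2$. By Cauchy's estimate, $\Phi_2'(0)\le2\Phi_1'(0)$ if $\varepsilon_0$ is small.
\end{proof}

\subsection{Chordal Loewner equation}
Consider a chain in a standard domain $D$, and write $\Omega_s,\Phi_s,g_s,D_s$ for the objects associated with $K_s$. Fix $s_0$ and $z\in D\setminus K_{s_0}$. Choose the coordinate $w$ so that $U_{s_0}=0$, $\Delta_5\subset\Omega_{s_0}$ and $G_{s_0}(z)\notin\Delta_5$. For $s$ near $s_0$ and small $\delta$ of either sign, Lemma \ref{L:var} applies to $K_s$ and $K_{s+\delta}$, with
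\[
 \omega(w)=w+\frac{2\delta}{w-U_s}+o(\delta)\quad\text{uniformly in }|w|>1.
\]
By \eqref{E:lip} and Vitali's theorem, $\Phi_s$ depends continuously on $s$, locally uniformly in $\Delta_4$. Divide \eqref{E:var} by $\delta$ and let $\delta\to0$. By \eqref{E:sup} the right side converges uniformly to
\[
 H_s=T_{\Omega_s}\sigma_s,\qquad\text{where }\sigma_s(w)=-\frac{2\Phi_s'(w)}{w-U_s}\,\db\chi(w).
\]
Thus $\partial_sg_s(z)=H_s(G_s(z))$, and $\partial_s\Phi_s=H_s$ on $\Delta_2$.

These derivatives are continuous in $s$. To see this, put $\omega=G_s\circ G_{s_0}^{-1}$, and let $\chi_0$ equal one on $\Delta_{5/4}$ and be supported in $\Delta_{3/2}$. The function $\chi_0H_s+(1-\chi_0)H_s\circ\omega$ is flat and normalized in $\Omega_{s_0}$. The $H_s$ are uniformly bounded and analytic in $\Delta_2$, so its $\db$-derivative tends uniformly to $\sigma_{s_0}$ as $s\to s_0$. By \eqref{E:sup} the function itself tends uniformly to $H_{s_0}$.

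The function $H_s+2\chi\Phi_s'/(w-U_s)$ is flat and normalized in $\Omega_s$. Its only singularity is a simple pole at $U_s$ with residue $2\Phi_s'(U_s)$. By (U) it equals $-\Phi_s'(U_s)^2\Psi_{D_s}(\Phi_s(w),\Phi_s(U_s))$. We are thus led to define the {\em time} $t$ and the {\em driving function} $\xi$ of the chain in $D$ by
\begin{equation}\label{E:time}
 t=\int_0^s\Phi_r'(U_r)^2\,dr,\qquad \xi(t)=\Phi_s(U_s).
\end{equation}
From now on an index $t$ refers to this time and an index $s$ to the ordinary one. Letting $w\to U_s$ in the formula for $H_s$, we obtain for later use
\begin{equation}\label{E:dPhi}
 (\partial_s\Phi_s)(U_s)=-\Phi_s'(U_s)^2\,k_{D_s}(\Phi_s(U_s))-3\Phi_s''(U_s).
\end{equation}
Together with (L1) and \eqref{E:infty}, this discussion proves the following.

\begin{theorem}[Chordal Loewner equation]\label{T:CL}
Let $D=\C\setminus E$ be any standard domain, and parametrize a chain in $D$ by \eqref{E:time}. Then $\xi$ is continuous. For each $z\in D$, as long as $z\notin K_t$, the function $t\mapsto g_t(z)$ is continuously differentiable and
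\begin{equation}\label{E:CL}
 \partial_tg_t(z)=-\Psi_{D_t}(g_t(z),\xi(t)),\qquad g_0(z)=z.
\end{equation}
If $z$ enters the hull at time $t_z>0$, then $g_t(z)-\xi(t)\to0$ as $t\nearrow t_z$. If $E$ is bounded, then $g_t(z)=z+2t/z+O(z^{-2})$ at infinity.
\end{theorem}

A chain can be restarted at any time $t$. By (L2), the map $\Phi_t$ takes the chain driven by $U_{s+\cdot}$ to a chain in $D_t$, which we call the {\em future} at time $t$. By \eqref{E:compose} and \eqref{E:time}, its canonical maps are $g_{t+r}\circ g_t^{-1}$ and its driving function is $\xi(t+\cdot)$. Conversely, every chain in $D_t$ which starts at $\xi(t)$ is the future of a unique continuation of the chain up to time $t$.

\section{Motion of the slits}

\subsection{Existence and uniqueness}
The role of the moduli is now played by the closed set $E_t=\C\setminus D_t$. There is in general no finite system of equations for it. We solve instead for the ordinary driving function and the ordinary time.

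\begin{theorem}\label{T:exist}
Let $D$ be any standard domain and let $\xi:[0,\infty)\to\R$ be continuous, with $\xi(0)\in D$. There is a chain $K_t$, $0\le t<\zeta$, in $D$ with driving function $\xi$, and every other such chain is an initial part of it. If $\zeta<\infty$, then
\begin{equation}\label{E:life}
 \dist(\xi(t),E_t)\le C\Big(\sqrt{\zeta-t}+\max_{t\le r\le\zeta}|\xi(r)-\xi(t)|\Big),\qquad 0\le t<\zeta,
\end{equation}
with an absolute constant $C$, and the chain leaves every Jordan domain whose closure lies in $D$.
\end{theorem}

\begin{proof}
Translate and dilate so that $\xi(0)=0$ and $\Delta_5\subset D$. Let $\tau\le\tau_0$ be such that $|\xi|\le1/8$ on $[0,\tau]$. Here $\tau_0$ is a small absolute constant. Consider the complete metric space
\[
 \mathcal X=\{(U,\lambda)\in C[0,\tau]^2:\ |U|\le\tfrac14,\ \tfrac12\le\lambda\le2\}
\]
with the uniform distance. For $(U,\lambda)\in\mathcal X$ solve $\partial_tG_t=2\lambda(t)/(G_t-U(t))$, $G_0(z)=z$. This gives a reparametrized chain. For $|z|\ge1/2$ we have $|G_t(z)-z|\le32t$, so the hulls lie in $\Delta_{1/2}$ and $\Delta_4\subset\Omega_t$. Comparison with the empty hull in \eqref{E:lip} gives
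\[
 |\Phi_t(w)-w|\le Ct\quad\text{on }\Delta_2.
\]
For two elements of $\mathcal X$ at distance $d$, Gronwall's inequality gives $|G_t-\tilde G_t|\le Ctd$ on $|z|\ge1/2$. A second application of \eqref{E:lip} yields
\[
 |\Phi_t-\tilde\Phi_t|\le Ctd\quad\text{on }\Delta_2 .
\]
By these two bounds and Cauchy's estimates, the map
\[
 (U,\lambda)\mapsto\Big(\Phi_t^{-1}(\xi(t)),\ \big[(\Phi_t^{-1})'(\xi(t))\big]^2\Big)_{0\le t\le\tau}
\]
is a contraction of $\mathcal X$ if $\tau_0$ is small. By \eqref{E:time} its fixed point gives a chain driven by $\xi$ on $[0,\tau]$. Conversely, for any chain driven by $\xi$, the pair $(U,ds/dt)$ is continuous and starts at $(0,1)$. So it is the fixed point for small $\tau$.

If two chains driven by $\xi$ agree before a time at which both are defined, they agree at that time by continuity, and somewhat longer by restarting. This proves the existence and uniqueness of the maximal chain.

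Let $\zeta<\infty$ and $\rho=\dist(\xi(t),E_t)$. Suppose that $\zeta-t\le\tau_0\rho^2/25$ and $|\xi-\xi(t)|\le\rho/40$ on $[t,\zeta]$. Restarting at $t$, we could then continue the chain up to and including time $\zeta$, and hence beyond it. This proves \eqref{E:life}.

Finally, suppose that all $K_t$ lie in a Jordan domain $J$ with $\bar J\subset D$. Let $\eta$ vanish near $\bar J$ and equal one near $E\cup\{\infty\}$. Use $\eta\circ G_t^{-1}$ as the cutoff function in \eqref{E:Phi}. By Lemma \ref{L:dbar} and conformal invariance, the Dirichlet integral of $g_t-\eta z$ is bounded in $t$. So there is a fixed compact subset of $D\setminus\bar J$, of large area, on which $\max|g_t'|\ge1/2$ for all $t$.

Choose a Jordan curve $\Gamma$ around $\bar J$ which lies in $D$ together with its interior. By the distortion theorem in $D\setminus\bar J$, $|g_t'|$ is bounded below on $\Gamma$, uniformly in $t$. By the one-quarter theorem, $D_t$ contains a neighborhood of $g_t(\Gamma)$ of fixed width. The interior of $G_t(\Gamma)$ lies in $\Omega_t$ and contains $U(t)$. Hence the interior of $g_t(\Gamma)$ lies in $D_t$ and contains $\xi(t)$. Thus $\dist(\xi(t),E_t)$ is bounded below, which contradicts \eqref{E:life}.
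\end{proof}

For finitely many slits, this chain is the one obtained from the moduli equations of \cite{BF}, see \cite[Theorem 4.6]{M1}.

\subsection{Bounded slit sets}
Suppose now that $E$ is bounded. Let $f=z+c/z+\cdots$ be either $g_t$ or $\Phi_t$, and let $V$ be its domain. As $R\to\infty$, the area of $f(V\cap\Delta_R)$ is $\pi R^2+o(1)$. Flatness, or \eqref{E:even}, applied to radial cutoffs of $x$ gives
\[
 \int_{V\cap\Delta_R}\Re f'=\int_{|z|=R}x\,\partial_r\Re f\,|dz|=\pi R^2-\pi c+o(1).
\]
Hence $\int_V|f'-1|^2=2\pi c-\area(\C\setminus V)$. We have $c=2t-2s$ for $\Phi_t$ and $c=2t$ for $g_t$. Therefore
\begin{equation}\label{E:energy}
 s\le t,\qquad\int_{D\setminus K_t}|g_t'-1|^2\le4\pi t .
\end{equation}

\begin{theorem}\label{T:bounded}
In Theorem \ref{T:exist} suppose that $E\subset\Delta_R$. Then
\begin{equation}\label{E:box}
 K_t\subset\Big\{|y|\le2\sqrt t,\ \ |x|\le C\big(R+\sqrt t+\max_{[0,t]}|\xi|\big)\Big\}.
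\end{equation}
If $\zeta<\infty$, then the closure of $\bigcup_{t<\zeta}K_t$ is compact, and it meets $E$ or separates a point of $E$ from infinity. In particular
\begin{equation}\label{E:lower}
 \zeta\ge\tfrac14\dist(E,\R)^2 .
\end{equation}
\end{theorem}

\begin{proof}
The bound on $y$ follows from (L1) and \eqref{E:energy}. Let $m$ be a large absolute multiple of $R+\sqrt t+\max_{[0,t]}|\xi|$. Suppose that the hulls first reach $|x|=m$ at a time $t_0\le t$, say at a point $z_0$ with $\Re z_0=m$. Fix a time before $t_0$, and denote $K$ and $g$ the hull and its canonical map.

We have $K\cup E\subset\Delta_{1.05m}$. By \eqref{E:energy} and the Laurent expansion, $|g(z)-z|\le C\sqrt t$ for $|z|\ge1.1m$. By \eqref{E:energy} and the Cauchy-Schwarz inequality, there is $r\in[m/8,m/4]$ such that
\[
 \int_{|z-m|=r,\ z\notin K}|g'-1|\,|dz|\le C\sqrt t .
\]
Let $\alpha$ be the component of $\{|z-m|=r\}\setminus K$ which contains the right half of the circle. It avoids $E$ and contains the point $m+r$. Hence $\Re g\ge3m/4-C\sqrt t>m/2$ on $\alpha$.

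The set $K$ is connected and lies to the left of $z_0$, and $z_0$ is inside the circle. So $K\cup\alpha$ separates $z_0$ from infinity. The component $V$ of $D\setminus(K\cup\alpha)$ containing $z_0$ is therefore bounded, and it is symmetric because it contains the segment from $z_0$ to $\bar z_0$. Apply \eqref{E:even} to $u=(m/2-\Re g)_+\mathbf 1_V$. We get $u=0$, so $\Re g(z_0)\ge m/2$. Letting the time increase to $t_0$ gives $\xi(t_0)\ge m/2$ by Theorem \ref{T:CL}, a contradiction. This proves \eqref{E:box}.

If $\zeta<\infty$, fill in the bounded complementary components of the closure of $\bigcup K_t$. The result is a continuum in $\{|y|\le2\sqrt\zeta\}$ with connected complement. If it missed $E$, it would lie in a Jordan domain with closure in $D$, contrary to Theorem \ref{T:exist}.
\end{proof}

\begin{remark}
For $E=\{\pm iy_0\}$ and $\xi\equiv0$ we have $\zeta=y_0^2/4$ and $\dist(\xi(t),E_t)=2\sqrt{\zeta-t}$. So \eqref{E:lower}, and the exponent in \eqref{E:life}, are best possible. Proper slits do no better. For $E=[-\varepsilon,\varepsilon]\pm iy_0$ the hulls are vertical segments, and the area theorem gives $2t-2s\le\max_E|G_s|^2$, which is $O(\varepsilon)$ at the collision. The arXiv version of \cite[Theorem 3.1]{M2} states \eqref{E:lower} with the constant $2$, which this example rules out. With the constant in Koebe's theorem corrected, the argument there gives $1/16$.
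\end{remark}

\section{Chordal SLE and locality}

\subsection{Locality and the Markovian-type property}
We regard a law on chains as the law of the ordinary driving function with its lifetime. To {\em run a chain in} an open set $V$ means to keep only the times at which $K_s\subset V$. If $P$ is a law, then $P^V$ is the law of the chain run in $V$.

A {\em chart} at $x$ in $\Omega$ is a conformal map $\varphi$ from a neighborhood of $\bar\Delta_1$ into $\Omega$, with $\varphi(0)=x\in\R$. Each hull of a chain in $\Omega$ from $x$ lies in $\varphi(\Delta_1)$ for some chart at $x$; take a level curve of the Green function of its exterior. By polynomial approximation, countably many charts suffice. Consequently:

\smallskip
\noindent(R) {\em A law $P$ on chains in $\Omega$ from $x$ is determined by the laws $P^{\varphi(\Delta_1)}$, where $\varphi$ runs through the charts at $x$.}
\smallskip

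By $\SLE_6$ {\em in $\Omega$} we mean the chain with $U_s=x+\sqrt6B_s$, run in $\Omega$. The locality theorem of \cite{LSW}, see also \cite[Section 6.3]{La}, states that a chart $\varphi$ at $x$ takes $\SLE_6$ in $\Delta_1$ from $0$ to $\SLE_6$ in $\varphi(\Delta_1)$ from $x$. By (R), every conformal map from $\Omega$ onto $\Omega'$ takes $\SLE_6$ in $\Omega$ to $\SLE_6$ in $\Omega'$.

Call a class $\mathcal C$ of standard domains {\em saturated} if, for every standard $D$, every hull $A\subset D$ (possibly empty) and every $c\in\R$,
\[
 D\in\mathcal C\iff D_A+c\in\mathcal C.
\]
The class of all standard domains is saturated. So is, for each $n$, the class of doubles of the $n$-connected standard domains of \cite{BF}. For $D\in\mathcal C$ and $x\in D\cap\R$, let $P_{D,x}$ be a law on chains in $D$ from $x$, with positive lifetime. We consider three properties of such a family.

\begin{itemize}
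\item It is {\em local} if, for every hull $A\subset D$ with $x\notin A$ and every $c\in\R$, the map $g=g_A+c$ takes $P_{D,x}^{D\setminus A}$ to $P_{D_A+c,\,g(x)}^{g(D\setminus A)}$.
\item It is {\em Markovian} if, for each fixed $t$, given the chain up to time $t$ and given that it is still alive, its future has the law $P_{D_t,\xi(t)}$.
\item It is {\em of It\^o type} if, before its lifetime and in its own filtration, $\xi$ is a continuous semimartingale whose drift and quadratic variation are absolutely continuous.
\end{itemize}
The diffusions of \cite{BF} and \cite{CF} have the last two properties.

\subsection{Removing the slits}
Call a law $Q$ on chains in $\C$ from $0$ {\em invariant} if its lifetime is infinite and $\varphi_*Q^{\Delta_1}=Q^{\varphi(\Delta_1)}$ for every chart $\varphi$ at $0$. Such a law has Brownian scaling. The next lemma shows that a local family does not feel the slits, although the definition of locality never removes one.

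\begin{lemma}\label{L:germ}
Let $\{P_{D,x}\}$ be a local family on a saturated class. For each $D$ and $x$ there is an invariant law $Q_{D,x}$ such that
\begin{equation}\label{E:germ}
 P_{D,x}^{\varphi(\Delta_1)}=\varphi_*Q_{D,x}^{\Delta_1}
\end{equation}
for every chart $\varphi$ at $x$ in $D$. For every chain in $D$ from $x$ and every $t$ we have $Q_{D_t,\xi(t)}=Q_{D,x}$.
\end{lemma}

\begin{proof}
We begin with a consequence of \eqref{E:compose}. Let $f:D\to D'$ be a tame map onto a standard domain, conformal outside a hull $A$, and suppose that $f(A)$ is a hull. Then $D'\in\mathcal C$ by saturation. Locality, used in $D$ and in $D'$, shows that
\begin{equation}\label{E:transfer}
 f_*P_{D,x}^V=P_{D',f(x)}^{f(V)}\quad\text{for open }V\subset D\setminus A,\ x\in V.
\end{equation}

Let $I$ be the component of $D\cap\R$ containing $x$. We claim that the pull-back of $P_{D,\varphi(0)}^{\varphi(\Delta_1)}$ by $\varphi$ is the same for all charts in $D$ with $\varphi(0)\in I$. Any two such charts can be joined by a path of charts defined on a common disc $\Delta_{1+3\delta}$: shrink the chart, deform it to an affine map, and translate along $I$. It is thus enough to compare two charts $\varphi,\tilde\varphi$ which are close on that disc.

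Let $\theta$ be a cutoff function which equals one on $\varphi(\Delta_{1+\delta})$ and is supported in $\varphi(\Delta_{1+2\delta})$. Then
\[
 f=\mathrm{id}+\theta\,(\tilde\varphi\circ\varphi^{-1}-\mathrm{id})
\]
is a diffeomorphism of $D$, and $f\circ\varphi=\tilde\varphi$ on $\Delta_1$. Its Beltrami coefficient $\mu$ is supported in a ring. The ring is not a hull, but it is the union of the two hulls
\[
 A_\pm=\varphi\big(\{1+\delta\le|z|\le1+2\delta,\ \pm\Re z\ge0\}\big).
\]
Let $f_0=z+O(1/z)$ be the quasiconformal map of the plane with coefficient $\mu\mathbf 1_{A_-}$. By Lemma \ref{L:canon} there is a tame conformal map $\Phi$ from $f_0(D)$ onto a standard domain $D'$. Put $f_1=\Phi\circ f_0$ and $f_2=f\circ f_1^{-1}$. Then $f_1:D\to D'$ is tame and conformal outside $A_-$, and $f_2:D'\to D$ is tame and conformal outside $f_1(A_+)$. These sets and their images are symmetric closed Jordan regions, hence hulls. Applying \eqref{E:transfer} to $f_1$ and then to $f_2$ proves the claim.

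Denote $Q_1$ the common pull-back. Comparing the charts $\varphi(z)$ and $\varphi(rz)$, $r<1$, we see that $Q_1^{\Delta_r}$ is the dilate of $Q_1$ by $r$. So the dilates of $Q_1$ are consistent, and they define a scale invariant law $Q$ with $Q^{\Delta_1}=Q_1$. Its lifetime is positive and has a scale invariant law, so it is infinite. If $\varphi$ is a chart at $0$ with image in $\Delta_R$, then $x+\varepsilon\varphi(z)$ and $x+\varepsilon Rz$ are charts in $D$ for small $\varepsilon$. Comparing them shows that $Q$ is invariant. This proves \eqref{E:germ}, and also that $Q_{D,x}$ depends on $x$ only through $I$.

For the last assertion take $x'\in I$ slightly to the right of $K_t\cap\R$. Then $g_t(x')$ and $\xi(t)$ lie in the same component of $D_t\cap\R$. Locality with $A=K_t$ gives
\[
 Q_{D_t,\xi(t)}=Q_{D_t,g_t(x')}=Q_{D,x'}=Q_{D,x}.\qedhere
\]
\end{proof}

\subsection{Invariant It\^o processes}
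By (L2), the drift of an invariant law must transform in a prescribed way under conformal maps. We exploit this with maps which barely move the chain but distort it by a definite amount near its tip.

\begin{lemma}\label{L:ito}
Let $Q$ be invariant, and suppose that its driving function $W$ is an It\^o process in its own filtration. Then $W/\sqrt6$ is a standard Brownian motion.
\end{lemma}

\begin{proof}
Denote $\mathcal W$ the space of continuous paths $w:[0,s]\to\R$ with $w(0)=0$ and variable length $s$. Paths are close if their lengths are close and their constant extensions are uniformly close. Put
\[
 \m=\int_0^\infty Q\big(W|_{[0,s]}\in\cdot\,\big)\,ds .
\]
The paths of length at most $L$ have measure $L$. The densities of the drift and of the quadratic variation of $W$ are Borel functions $b$ and $\kappa$ on $\mathcal W$. We must show that $b=0$ and $\kappa=6$ almost everywhere.

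Let $\varphi$ be a homeomorphism of the plane fixing $0$. If it is conformal near the hull of $w$, denote $\varphi_\#w$ the driving function of the image chain. Write $h',h''$ for the derivatives at $w(s)$ of the map $h_s$ in (L2). The map $\varphi_\#$ is injective. Cover the paths in question by countably many charts on which $\varphi$ is conformal. Invariance and the time change in (L2) give
\begin{equation}\label{E:jac}
 \m(\varphi_\#Y)=\int_Yh'^2\,d\m
\end{equation}
for Borel sets $Y$ of such paths. A chain and its image generate the same filtration, up to the time change. Computing the drift of $h_s(W_s)$ once by invariance and once by It\^o's formula, we get, almost everywhere on these paths,
\begin{equation}\label{E:drift}
 h'^2\,b(\varphi_\#w)=h'\,b(w)+\big(\tfrac12\kappa(w)-3\big)h'' .
\end{equation}

{\em Step 1: choice of the map.} Let $\nu>0$ be a small absolute constant. We recall the following from \cite[Chapter V]{Ah}. Let $|\mu|\le\nu$ be supported in a disc of radius $\rho$ and its mirror image, and let $\psi=z+O(1/z)$ be the quasiconformal map with coefficient $\mu$. Then $\psi-z$ is the Cauchy transform of $\db\psi$, and $\|\db\psi-\mu\|_3\le C\nu\|\mu\|_3$. By H\"older's inequality,
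\begin{equation}\label{E:qc}
 \sup|\psi-z|\le C\nu\rho,\qquad\|\db\psi\|_1\le C\nu\rho^2,\qquad\|\db\psi-\mu\|_1\le C\nu^2\rho^2 .
\end{equation}

Given $w$ of length $s$ and $0<\delta\le1$, set
\[
 z=G_s^{-1}(w(s)+i\delta),\qquad d=\dist(z,K_s\cup\R).
\]
Let $S$ be the dyadic square containing $z$ whose side lies in $[\nu d,2\nu d)$. Let $c$ be the first of the eight numbers $\nu e^{ij\pi/4}$ for which $\mu_0=c\,G_s'(z)/\overline{G_s'(z)}$ has argument in $[\pi/8,3\pi/8]$. Let $\psi$ have coefficient $c$ on $S$, $\bar c$ on the mirror image of $S$, and zero elsewhere. Put $\varphi=\psi-\psi(0)$ and
\[
 R_\delta w=\varphi_\#w .
\]
Only countably many maps $\varphi$ occur. Hence \eqref{E:drift} holds almost everywhere with this choice.

For $r\le s$, the map $h_r+\psi(0)$ extends by reflection to the normalized quasiconformal map whose coefficient at $G_r(v)$, $v\in S$, is $c\,G_r'(v)/\overline{G_r'(v)}$, and which is conformal off $G_r(S)$ and its mirror image. By Koebe's theorems, $G_s(S)$ lies within $C\nu\delta$ of $w(s)+i\delta$, its area $a$ is comparable to $\nu^2\delta^2$, and the coefficient on it is $\mu_0+O(\nu^2)$. Differentiating the Cauchy transform and using \eqref{E:qc}, we find
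\[
 h'-1=\frac{2a}{\pi\delta^2}\big(\Re\mu_0+O(\nu^2)\big),\qquad
 h''=\frac{4a}{\pi\delta^3}\big(\Im\mu_0+O(\nu^2)\big).
\]
We fix $\nu$ small enough for this and for what follows. Then, for an absolute $c_0>0$,
\begin{equation}\label{E:big}
 c_0\le h'-1\le1,\qquad h''\ge c_0/\delta .
\end{equation}

{\em Step 2: $R_\delta w\to w$ as $\delta\to0$.} For $r\le s$ put $d_r=\dist(z,K_r\cup\R)\ge d$, $Z_r=G_r(z)-w(r)$ and $Y_r=\Im Z_r$. The set $G_r(S)$ lies within $C\nu Y_rd/d_r$ of $G_r(z)$. So \eqref{E:qc} gives
\[
 |h_r(w(r))+\psi(0)-w(r)|\le CY_r\frac{d^2}{d_r^2},\qquad
 |h_r'(w(r))-1|\le C\nu^3\frac{d^2}{d_r^2}\frac{Y_r^2}{|Z_r|^2}.
\]
In particular $h_r'(w(r))\le2$. Beurling's estimate \cite[Section 3.8]{La} gives $Y_r^2\le C_wd_r$, where $C_w$ depends on $w$ only. The first bound is therefore $O(\sqrt d)$, uniformly in $r$. For $r=0$ it shows that $\psi(0)=O(\sqrt d)$. Since $\partial_rY_r^2=-4Y_r^2/|Z_r|^2$, the integral of the second bound over $[0,s]$ is at most
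\[
 C\int_0^\infty\min\{1,C_wd/v\}^2\,dv=O(d).
\]
Now $d\to0$ as $\delta\to0$. So the driving function and the time change both converge.

{\em Step 3: bounded multiplicity.} Let $\tilde w=R_\delta w$, and define $\tilde z,\tilde d$ from $\tilde w$ and $\delta$ as above. By \eqref{E:qc},
\[
 h_s(w(s)+i\delta)=h_s(w(s))+i\delta+O(\nu\delta).
\]
By Koebe's theorem this gives $|\varphi(z)-\tilde z|\le\tilde d/2$. Also by \eqref{E:qc}, $\varphi$ moves no point by more than $C\nu d$, and it takes $K_s\cup\R$ onto the corresponding set for $\tilde w$. Hence $d$ is comparable to $\tilde d$, and $|z-\tilde z|\le C\tilde d$. Thus $\tilde w$ determines the pair $(S,c)$ up to $N$ possibilities, where $N$ is absolute. Splitting $R_\delta^{-1}Y$ according to $(S,c)$ and using \eqref{E:jac} with $h'\ge1$, we obtain
\begin{equation}\label{E:mult}
 \m(R_\delta^{-1}Y)\le N\,\m(Y)\quad\text{for all Borel }Y\subset\mathcal W .
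\end{equation}

{\em Step 4.} Restrict to paths of length at most $L$. Their images under $R_\delta$ have length at most $4L$. On the latter set of paths, approximate $\arctan b$ in $L^1(\m)$ by bounded continuous functions. Step 2 and \eqref{E:mult} then show that $b\circ R_\delta\to b$ in measure as $\delta\to0$. By \eqref{E:drift}, $(\kappa/2-3)h''$ stays bounded in measure. In view of \eqref{E:big} this forces $\kappa=6$ almost everywhere. Now \eqref{E:drift} reads
\[
 (h'-1)\,b=h'\,(b-b\circ R_\delta).
\]
The right side tends to zero in measure and $h'-1\ge c_0$, so $b=0$. L\'evy's characterization of Brownian motion completes the proof.
\end{proof}

\subsection{Characterization of $\SLE_6$}
Consider first $\SLE_6$ in $D$. It is local because the canonical maps are conformal. It is Markovian because, by the strong Markov property of $U$, the increments after time $t$ drive $\SLE_6$ in $\Omega_t$, which $\Phi_t$ takes to $\SLE_6$ in $D_t$. For any semimartingale $U$, It\^o's formula together with \eqref{E:time} and \eqref{E:dPhi} gives
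\begin{equation}\label{E:dxi}
 d\xi=\Phi_s'(U_s)\,dU_s+\tfrac12\Phi_s''(U_s)\big(d\langle U\rangle_s-6\,ds\big)-k_{D_t}(\xi)\,dt .
\end{equation}
For $\SLE_6$ this is \eqref{E:ansatz} with $\kappa=6$ and $k_t=k_{D_t}$. By Theorem \ref{T:exist}, $U$ and $\xi$ generate the same filtration up to the time change \eqref{E:time}. So the family is also of It\^o type.

Conversely, let $\{P_{D,x}\}$ be local. Fix $D$ and $x$; by translation we may take $x=0$. Put $Q=Q_{D,0}$, denote $W$ its driving function, and choose $R$ with $\bar\Delta_R\subset D$. By \eqref{E:germ}, $P_{D,0}^{\Delta_R}=Q^{\Delta_R}$.

Suppose that the family is of It\^o type. The maps $\Phi_s^{-1}$ are adapted and continuously differentiable in $s$. So $U=\Phi_s^{-1}(\xi)$ is an It\^o process until the chain leaves $\Delta_R$, and the same is true of $W$. By scaling, $W$ is an It\^o process for all time.

Suppose instead that the family is Markovian. Let $m,\sqrt s,\sqrt r\le R/100$. Let $F$ and $f$ be bounded continuous functions of paths on $[0,s]$ and $[0,r]$. Assume that they vanish unless the path stays in $(-m,m)$, and set them equal to zero on paths which die too early. Denote $\tau$ the time \eqref{E:time} corresponding to $s$. Let $\tau_n$ be the first multiple of $2^{-n}$ strictly after $\tau$, and let $s_n$ be the ordinary time corresponding to $\tau_n$.

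Consider the event $\Lambda_n$ that the chain is alive at $\tau_n$ and that $\dist(U_{s_n},G_{s_n}(E))>R/2$. On this event, $v\mapsto\Phi_{s_n}(U_{s_n}+Rv/2)$ is a chart in $D_{\tau_n}$. Apply the Markovian property at each of the countably many values of $\tau_n$, and then Lemma \ref{L:germ}. Given the past, the chain driven by $U_{s_n+\cdot}-U_{s_n}$ and run in $\Delta_{R/2}$ has the law $Q^{\Delta_{R/2}}$. By (L1), $f$ depends only on this part of the chain. Hence
\[
 P_{D,0}\big[F(U)\,\mathbf 1_{\Lambda_n}\,f(U_{s_n+\cdot}-U_{s_n})\big]=P_{D,0}\big[F(U)\,\mathbf 1_{\Lambda_n}\big]\,Q[f(W)].
\]
If $F(U)\ne0$, then $\Lambda_n$ occurs for all large $n$, and $s_n\searrow s$. In the limit only hulls inside $\Delta_R$ contribute, so
\[
 Q\big[F(W)\,f(W_{s+\cdot}-W_s)\big]=Q[F(W)]\,Q[f(W)].
\]
By scaling this holds for all $m,s,r$. So $W$ is continuous and has stationary independent increments. It is therefore a multiple of Brownian motion with a constant drift, and again an It\^o process.

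In both cases Lemma \ref{L:ito} shows that $Q$ is $\SLE_6$. By \eqref{E:germ} and (R), $P_{D,x}$ is $\SLE_6$ in $D$, lifetime included. We have arrived at the following result.

\begin{theorem}[Characterization of chordal $\SLE_6$]\label{T:SLE6}
Let $\mathcal C$ be a saturated class of standard domains, of finite or infinite connectivity. For a family $\{P_{D,x}\}$ of laws on chains the following are equivalent.
\begin{enumerate}
\item The family is local and Markovian.
\item The family is local and of It\^o type.
\item Each $P_{D,x}$ is the law of chordal $\SLE_6$ from $x$, run until its hull meets the complement of $D$.
\end{enumerate}
In this case the driving function satisfies
\[
 d\xi(t)=-k_{D_t}(\xi(t))\,dt+\sqrt6\,dB_t .
\]
\end{theorem}

\begin{remark}\label{R:open}
Every invariant law, translated to $x$ and run in $D$, defines a local family. By Lemma \ref{L:germ} and (R), every member of a local family arises in this way. So locality alone characterizes $\SLE_6$ in domains of arbitrary connectivity if and only if $\SLE_6$ is the only invariant law in the half-plane. We do not know whether this is so. By Lemma \ref{L:ito}, the driving function of any other invariant law is not an It\^o process.
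\end{remark}

\end{document}
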